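\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\title{Balanced pairs in floodings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a uniformly random ordering of the vertices of a finite connected graph in which every initial segment is connected. The first vertex may be prescribed or free. We prove that, unless there is only one such ordering, some two vertices appear in each of the two possible orders with probability at least $1/8$. This is a counterpart for graph searches of the Kahn--Saks theorem on linear extensions. It establishes Eppstein's $1/3$--$2/3$ conjecture for the node search antimatroids of all undirected graphs, up to the value of the constant. With a prescribed first vertex, we obtain the optimal constant $1/3$ for all chordal graphs, and a constant tending to $1/2$ for fine subdivisions.
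\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that the vertices of a finite connected graph are flooded one at a time, so that the flooded set is always connected. Choose uniformly among all orders in which this can happen. The first vertex, called the source, may be prescribed or left free. Such orders appear in the literature as labelings with one peak \cite{BP}, successive vertex orderings \cite{FHPTZ} and vertex search orders \cite{Ber}. Let $\delta$ be the largest number such that some two vertices are flooded in each of the two orders with probability at least $\delta$. If a path is flooded from one of its ends then nothing is random and $\delta=0$. Is $\delta$ bounded away from zero, uniformly over all other cases?

The question comes from the theory of sorting. The $1/3$--$2/3$ conjecture \cite{Kis} asserts that $\delta\ge 1/3$ for a random linear extension of a finite poset that is not a chain. Linial \cite{Lin} proved this for width two. The first universal bound, $3/11$, is due to Kahn and Saks \cite{KS}. It was improved in \cite{BFT} and \cite{ACPP}, and the recent preprint \cite{Agu} announces a proof of the full conjecture for posets. Eppstein \cite{Epp} extended the conjecture to antimatroids, with floodings from a prescribed source (node search antimatroids) as one of the main examples. He verified it for special classes of graphs, such as split graphs and distance-hereditary graphs. We know of no earlier positive lower bound that holds for all graphs. The results for posets do not apply, because a vertex waits for just \emph{one} of its neighbors, while an element of a poset waits for \emph{all} of its predecessors. In particular, the convexity on which \cite{KS} rests is lost; see Example \ref{ex:routes}.

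We answer the question in the affirmative. Theorem \ref{main} gives $\delta\ge 1/8$ for every connected graph, with the source prescribed or free, apart from the trivial exception above. For a prescribed source we also prove the conjectured bound $1/3$ for all chordal graphs and for all graphs with two simplicial vertices other than the source (Theorem \ref{third}). On finely subdivided graphs, $\delta$ tends to $1/2$ (Theorem \ref{half}). We do not obtain the constant $1/3$ for all graphs, and we do not treat directed graphs.

The method has a parallel in the work of Burdzy and Pal \cite{BP}. They showed that random labelings of a finely subdivided graph with a fixed number of peaks concentrate near deterministic floodings of maximal entropy. By moving a small amount of growth from one time to another, they proved that the arms of such a flooding cannot lie dormant, reach a leaf early, or meet early \cite[Theorem 4.6]{BP}. Our graphs are not subdivided, but the assumption that $\delta$ is small supplies a deterministic object of its own, the majority order. We prove a version of each of the three prohibitions for this order, with an injection between sets of floodings in place of the entropy comparison. An arm of the majority order can escape them only by feeding some vertex out of turn. A count shows that there are too few such vertices, unless the graph is a path. The majority order is a standard device, used for antimatroids in \cite{Epp}, and exchange arguments of the type in Lemma \ref{exchange} go back to \cite{Lin}.

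Section \ref{prel} introduces floodings and the majority order. The three prohibitions are proved in Section \ref{prop}, and the bounds $1/8$ and $1/3$ in Section \ref{bal}. Section \ref{examples} treats subdivisions and collects some examples.

\section{Preliminaries}\label{prel}

Throughout, $\calG$ is a finite connected simple graph with vertex set $\calV$ and $n=|\calV|\ge2$. Adjacency is written $v\lra y$. The set consisting of $w$ and its neighbors is denoted $N[w]$.

\subsection{Floodings}

\begin{definition}
A \emph{flooding} of $\calG$ is an ordering of $\calV$ in which every vertex except the first has an earlier neighbor. The position of $v$ in the ordering is denoted $\tau(v)$. The first vertex is the \emph{source}.
\end{definition}

Equivalently, the labeling $n+1-\tau$ has exactly one local maximum. In the \emph{free model}, $\P$ is the uniform distribution on all floodings. In the \emph{rooted model}, it is the uniform distribution on floodings with a given source $r$. In either model we put
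\[
\delta=\max_{x\ne y}\ \min\big\{\P(\tau(x)<\tau(y)),\ \P(\tau(y)<\tau(x))\big\}.
\]
Statements that do not name a model apply to both.

Given a flooding, we say that $y$ \emph{depends} on $x$ if $x$ is the only neighbor of $y$ that is earlier than $y$. Let $D(x)$ be the random set of vertices that depend on $x$. Note that the sets $D(x)$, $x\in\calV$, are disjoint.

\subsection{The majority order}\label{major}

Suppose that $\delta<1/3$. For distinct $x$ and $y$, write $x\prec y$ if
\begin{equation}\label{inv}
\P(\tau(y)<\tau(x))\le\delta .
\end{equation}
Exactly one of $x\prec y$ and $y\prec x$ holds. If $x\prec y\prec w$ then $\P(\tau(w)<\tau(x))\le2\delta<1-\delta$, so $x\prec w$. Hence $\prec$ is a total order. The words ``lower'' and ``higher'' will always refer to $\prec$, while ``earlier'' and ``later'' will refer to the random flooding. Let $r$ be the lowest vertex and $z$ the highest one. In the rooted model, $r$ is the source.

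Let $\calV_0$, $\calV_1$ and $\calV_2$ be the sets of vertices with no lower neighbor, exactly one lower neighbor, and at least two lower neighbors, respectively. We have $r\in\calV_0$, but we cannot assume that $\calV_0=\{r\}$, because $\prec$ is not known to be a flooding. For $v\notin\calV_0$, let $p(v)$ be the lowest neighbor of $v$.

If $y\in\calV_1$, we call $y$ a \emph{child} of $p(y)$. Vertices in $\calV_0\cup\calV_2$ are not children of any vertex. This defines a deterministic forest on $\calV$ whose set of roots is $\calV_0\cup\calV_2$. Its branches play the role of the arms in \cite{BP}.

\section{Properties of unbalanced floodings}\label{prop}

In this section we assume that $\delta<1/3$. By \eqref{inv}, if $u\prec x\prec w$ then
\begin{equation}\label{triple}
\P(\tau(u)<\tau(x)<\tau(w))\ge1-2\delta .
\end{equation}

\begin{lemma}\label{exchange}
If $u\prec x\prec w$ and $u\lra w$ then $\P(D(x)\subset N[w])\le3\delta$.
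\end{lemma}

\begin{proof}
Let $F$ be the event that $\tau(u)<\tau(x)<\tau(w)$ and $D(x)\subset N[w]$. Take a flooding in $F$ and exchange the positions of $x$ and $w$. We check that the result is a flooding with the same source.

The first vertex has not moved, and $x$ is the only vertex that has become later. The vertex $w$ is still later than $u$, and $x$ keeps its earlier neighbors. Any other vertex $v$, apart from the source, either had an earlier neighbor different from $x$, which is still earlier, or belonged to $D(x)$. In the second case $v\lra w$, and $w$ now occupies the old position of $x$, which is earlier than $v$.

The exchange is injective and its image lies in $\{\tau(w)<\tau(x)\}$. Hence $\P(F)\le\delta$, and the lemma follows from \eqref{triple}.
\end{proof}

The first prohibition says that an arm is unlikely to end before the highest vertex.

\begin{corollary}\label{noend}
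For every $x\ne z$ we have $\P(D(x)=\emptyset)\le3\delta$.
\end{corollary}

\begin{proof}
Suppose that $x\ne r$. If some edge joins $\{v:v\prec x\}$ to $\{v:v\succ x\}$ then Lemma \ref{exchange} applies. Suppose that there is no such edge. Both sets are non-empty, and in any flooding at least one of them does not contain the source. The earliest vertex of that set depends on $x$, so $D(x)$ is never empty.

Next let $x=r$. If $r$ is the source then the second vertex depends on $r$. This settles the rooted model. In the free model, if $D(r)=\emptyset$ then deleting $r$ leaves a flooding $\sigma$ of $\calG-r$. Conversely, inserting $r$ into $\sigma$ anywhere after its earliest neighbor gives a flooding with $D(r)=\emptyset$. So, given $\{D(r)=\emptyset\}$ and $\sigma$, the number of vertices earlier than $r$ is uniform on $\{j,\dots,n-1\}$ for some $j\ge1$. Its conditional mean is at least $(n-1)/2$. Its unconditional mean is at most $\delta(n-1)$, by \eqref{inv}. Thus $\P(D(r)=\emptyset)\le2\delta$.
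\end{proof}

The second prohibition says that an arm which does not branch cannot lie dormant while another vertex is flooded.

\begin{lemma}\label{dormant}
If $u\prec x\prec w$ and $u\lra w$ then $\P(D(u)\subset\{w\})\le4\delta$.
\end{lemma}

\begin{proof}
Let $F$ be the event that $\tau(u)<\tau(x)<\tau(w)$ and $D(u)\subset\{w\}$. On $F$, the vertex $u$ is not the source, since otherwise the second vertex would depend on $u$ and be different from $w$.

Fix an ordering $\sigma$ of $\calV\setminus\{u,w\}$. Let $F_\sigma$ be the set of floodings in $F$ that reduce to $\sigma$ when $u$ and $w$ are deleted, and suppose that $F_\sigma\ne\emptyset$. By a gap we mean the place immediately after a vertex of $\sigma$. Call a gap \emph{left} if it lies after the earliest neighbor of $u$ in $\sigma$ and before $x$. Choose $\pi\in F_\sigma$ in which $w$ lies in the latest possible gap. Call a gap \emph{right} if it lies after $x$ and not after that gap. If there are $a$ left gaps and $b$ right gaps then $|F_\sigma|\le ab$.

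Insert $u$ and $w$ into any of these $a+b$ gaps, possibly the same one, with $u$ before $w$. We claim that this gives a flooding with the same source as $\pi$. The vertex $u$ has an earlier neighbor in $\sigma$, and $w$ is later than $u$. Let $v$ be a vertex of $\sigma$ other than the first. In $\pi$ it has an earlier neighbor different from $u$, because $v\notin D(u)$. If this neighbor belongs to $\sigma$, it is still earlier than $v$. If it is $w$, then $v$ lies after all right gaps, so $w$ is still earlier than $v$. This proves the claim.

The number of insertions that use only left gaps or only right gaps is
\[
\binom{a+1}2+\binom{b+1}2\ge\frac{a^2+b^2}2\ge ab\ge|F_\sigma| .
\]
Each of them satisfies $\tau(w)<\tau(x)$ or $\tau(x)<\tau(u)$. Summing over $\sigma$ and using \eqref{inv}, we obtain $\P(F)\le2\delta$. Now apply \eqref{triple}.
\end{proof}

The third prohibition concerns an arm that touches another one through a common neighbor.

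\begin{definition}
A vertex $y\in\calV_1$ is a \emph{contact vertex} if it has a higher neighbor $v$ such that $p(v)\notin\{y,p(y)\}$.
\end{definition}

\begin{corollary}\label{contact}
If $y$ is a contact vertex and $q=p(y)$ then $\P(D(q)\subset\{y\})\le4\delta$.
\end{corollary}

\begin{proof}
Let $v$ be as in the definition and let $u=p(v)$. Then $u\prec y$ and $u\ne q$. If $q\prec u$, apply Lemma \ref{dormant} to the triple $q\prec u\prec y$. If $u\prec q$, apply Lemma \ref{exchange} to the triple $u\prec q\prec v$ and note that $y\in N[v]$.
\end{proof}

\section{Existence of balanced pairs}\label{bal}

\begin{theorem}\label{main}
(i) In the free model, $\delta\ge1/8$.

(ii) In the rooted model, $\delta\ge1/8$ unless $\calG$ is a path and the source is one of its endpoints.
\end{theorem}

\begin{proof}
We treat both models together. Assume that $\delta<1/8$ and use the notation of Section \ref{major}.

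\medskip
{\it Step 1}. We start with some counts in the forest. Let $c(v)$ be the number of children of $v$, and put
\[
L=\{v:c(v)=0\},\quad \kappa=\sum_{v\notin L}(c(v)-1),\quad b=|\calV_2|,\quad b_1=|\calV_2\setminus L| .
\]
Since $|\calV_1|=\sum_vc(v)=n-|L|+\kappa$, we have $|L|=|\calV_0|+b+\kappa$. Therefore
\begin{equation}\label{leaves}
|L\cap\calV_2|=b-b_1,\qquad |L\setminus\calV_2|=|\calV_0|+b_1+\kappa .
\end{equation}

Let $X$ be the set of contact vertices. Let $Q$ be the set of $v\notin\calV_2$ that have exactly one child, this child being in $X$. At most $b_1$ vertices are the only child of a vertex in $\calV_2$. At most $2\kappa$ vertices have a sibling, because $c\le2(c-1)$ for $c\ge2$. Hence
\begin{equation}\label{X}
|X|\le|Q|+b_1+2\kappa .
\end{equation}
We will write $L'=L\setminus\{z\}$. Note that $L'$ and $Q$ are disjoint.

\medskip
{\it Step 2}. Put
\[
s_1=\sum_{v\notin\calV_2}\E|D(v)\cap\calV_2|,\qquad s_2=\sum_{v\in\calV_2}\E|D(v)\cap\calV_2| .
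\]
For each $y\in\calV_2$, fix two lower neighbors of $y$. If $y$ depends on some vertex then at least one of these two is later than $y$, and this has probability at most $2\delta$. The sets $D(v)$ are disjoint, so $s_1+s_2\le2\delta b$. In particular,
\begin{equation}\label{supply}
2s_1+s_2\le4\delta b .
\end{equation}

\medskip
{\it Step 3}. We bound $s_1$ from below. Let $v\notin\calV_2$. Every higher neighbor of $v$ is a child of $v$ or belongs to $\calV_2$. The only possible lower neighbor is $p(v)$, and it can depend on $v$ only if it is later than $v$. So, outside an event of probability at most $\delta$, every element of $D(v)$ is a child of $v$ or belongs to $\calV_2$.

If $v\in L'$, it follows from Corollary \ref{noend} that $D(v)$ meets $\calV_2$ with probability at least $1-4\delta\ge1/2$. If $v\in Q$, it follows from Corollary \ref{contact} that $D(v)$ meets $\calV_2$ with probability at least $1-5\delta\ge3/8$. Thus
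\begin{equation}\label{s1}
2s_1\ge|L'\setminus\calV_2|+\tfrac34|Q| .
\end{equation}

\medskip
{\it Step 4}. We bound $s_2$ from below. Let $v\in L'\cap\calV_2$. By Corollary \ref{noend} and \eqref{inv}, the event
\[
F_v=\{D(v)\ne\emptyset,\ \tau(p(v))<\tau(v)\}
\]
has probability at least $1-4\delta\ge1/2$. Suppose that it occurs and let $y\in D(v)$. Then $y\ne r$, because $r\lra v$ would imply that $p(v)=r$, and $p(v)$ is earlier than $v$.

Suppose that $y\in\calV_1$. Since $v$ has no children, $v\ne p(y)$, so $v$ is a higher neighbor of $y$. Since $v$ is the only earlier neighbor of $y$, we have
\[
\tau(p(v))<\tau(v)<\tau(y)<\tau(p(y)).
\]
It follows that $p(v)\notin\{y,p(y)\}$. Hence $y$ belongs to the random set
\[
X^*=\{y\in X:\tau(y)<\tau(p(y))\},
\]
whose expected size is at most $\delta|X|\le|X|/8$.

We have shown that on $F_v$ the set $D(v)$ meets $\calV_2\cup(\calV_0\setminus\{r\})\cup X^*$. Summing over $v$ and using the disjointness of the sets $D(v)$ again, we obtain
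\begin{equation}\label{s2}
\tfrac12|L'\cap\calV_2|\le s_2+|\calV_0|-1+\tfrac18|X| .
\end{equation}

\medskip
{\it Step 5}. Removing $z$ from $L$ lowers $|L\setminus\calV_2|+\frac12|L\cap\calV_2|$ by at most $1$. We combine \eqref{supply}--\eqref{s2} and then use \eqref{leaves} and \eqref{X}:
\begin{align*}
4\delta b&\ge|L\setminus\calV_2|+\tfrac12|L\cap\calV_2|+\tfrac34|Q|-|\calV_0|-\tfrac18|X|\\
&\ge b_1+\kappa+\tfrac12(b-b_1)+\tfrac34|Q|-\tfrac18\big(|Q|+b_1+2\kappa\big)\\
&=\tfrac12b+\tfrac38b_1+\tfrac34\kappa+\tfrac58|Q| .
\end{align*}
Since $4\delta<1/2$, this forces $b=\kappa=0$.

As $\calV_2$ is empty, every edge of $\calG$ joins a vertex to one of its children. So $\calG$ coincides with the forest, which is therefore a single tree with root $r$. As $\kappa=0$, this tree is a path with endpoint $r$. This proves (ii). In the free model, the reflection of the path shows that its two endpoints appear in each order with probability $1/2$. This contradicts $\delta<1/8$ and proves (i).
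\end{proof}

A vertex is \emph{simplicial} if its neighbors are pairwise adjacent. A graph is \emph{chordal} if it has no induced cycle of length four or more. We will use the theorem of Dirac \cite{Dir} that a chordal graph with at least two vertices has at least two simplicial vertices.

\begin{theorem}\label{third}
In the rooted model, $\delta\ge1/3$ in each of the following cases.

(i) $\calG$ has two simplicial vertices different from the source.

(ii) $\calG$ is chordal, and it is not a path with the source as an endpoint.
\end{theorem}

\begin{proof}
Assume that $\delta<1/3$.

(i) Let $x\ne r$ be simplicial. It has an earlier neighbor, and this neighbor is adjacent to all later neighbors of $x$. Hence $D(x)$ is always empty. Since $3\delta<1$, Corollary \ref{noend} shows that $x=z$. So there is at most one such $x$.

\medskip
(ii) By part (i) and Dirac's theorem, $z$ is the only simplicial vertex other than $r$. Suppose that $z$ has degree $1$, and delete it. This changes the neighborhood of only one vertex. By Dirac's theorem, that vertex is now the only simplicial vertex other than $r$, unless $r$ alone remains. Repeat this for as long as the distinguished vertex has degree $1$. Because $\calG$ is not a path with endpoint $r$, the process stops at a chordal graph $\calH$ whose only simplicial vertex other than $r$, say $c_0$, has degree at least $2$ in $\calH$. The graph $\calG$ consists of $\calH$ and a path $c_0,c_1,\dots,c_k=z$ attached at $c_0$, where $k\ge0$. In every flooding $c_0$ has an earlier neighbor $c'$ in $\calH$, and $c'$ is adjacent to all other neighbors of $c_0$ in $\calH$.

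Let $x\ne r$ be a simplicial vertex of $\calH-c_0$. It is not simplicial in $\calH$, so $x\lra c_0$. Let $u$ be another neighbor of $c_0$ in $\calH$. Then $u\lra x$ and $N[x]\subset N[u]$. We record two facts.

First, $D(x)\subset\{c_0\}$ in every flooding. Indeed, $x$ always has an earlier neighbor other than $c_0$, because if $c_0$ is earlier than $x$ then so is $c'$. This neighbor is adjacent to every later neighbor of $x$ other than $c_0$.

Second, $u\prec x$. This is clear if $u=r$. Otherwise, since $N[x]\subset N[u]$, exchanging $x$ and $u$ turns a flooding with $\tau(x)<\tau(u)$ into one with $\tau(u)<\tau(x)$. So the latter event has probability at least $1/2$.

If $x\prec c_0$ then Lemma \ref{exchange}, applied to $u\prec x\prec c_0$, gives $1\le3\delta$, a contradiction. Hence $c_0\prec x\prec c_k$, and there is an $i$ with $c_i\prec x\prec c_{i+1}$. Take a flooding with $\tau(c_i)<\tau(x)<\tau(c_{i+1})$. Reassign the positions of $c_0,\dots,c_i,x$ to $x,c_0,\dots,c_i$, in this order. The vertex $c'$ remains earlier than $x$ and $c_0$, and it is adjacent to all vertices of $\calH$ that were later neighbors of $c_0$. The vertices $c_0,\dots,c_k$ keep their relative order. So the result is a flooding, and it satisfies $\tau(x)<\tau(c_0)$. The map is injective, so \eqref{triple} and \eqref{inv} give $1-2\delta\le\delta$, again a contradiction.
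\end{proof}

\section{Examples}\label{examples}

We first turn to the setting of \cite{BP}, where each edge of a fixed graph is replaced by a path, with lengths in fixed proportions. The next theorem applies to these subdivisions whenever the source is a vertex of the original graph of degree at least $2$. Although the macroscopic picture becomes rigid, some pair of vertices is almost perfectly balanced.

\begin{theorem}\label{half}
For every $\alpha\in(0,1)$ there is $C<\infty$ with the following property. Suppose that $\calG$ contains paths $r,x_1,\dots,x_\ell$ and $r,y_1,\dots,y_\ell$, where $\ell\ge\alpha n$ and the $2\ell$ vertices $x_i,y_j$ are distinct and have degree $2$. Then, in the rooted model with source $r$, we have $\delta\ge1/2-C/\sqrt n$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Give $r$ the time $T(r)=0$. Give the other vertices independent uniform times $T(v)\in(0,1)$, conditioned on the event that ordering by time yields a flooding. This flooding has law $\P$. The conditioning does not change the law of the unordered set of times.

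Let $x_0=r$, let $x_{\ell+1}$ be the neighbor of $x_\ell$ other than $x_{\ell-1}$, and write $T_i=T(x_i)$. The sequence $T_0,\dots,T_{\ell+1}$ has no interior local minimum, so it increases up to some index $J$ and then decreases. Condition on the set $\{T_1,\dots,T_\ell\}$ and on the times of all other vertices. Suppose that $m$ elements of this set exceed $T_{\ell+1}$. If $m=0$ then $J=\ell+1$. Otherwise these $m$ values are assigned to $x_{\ell-m+1},\dots,x_\ell$, and their $2^{m-1}$ unimodal arrangements are equally likely. So $\ell-J$ is binomial with parameters $m-1$ and $1/2$. Chebyshev's inequality gives $\P(J\le\ell/3)\le9/\ell$.

Next condition on $J$ and on the times of all vertices other than $x_1,\dots,x_{J-1}$. Then $T_1,\dots,T_{J-1}$ are the order statistics of $J-1$ independent uniform variables on $(0,T_J)$. By Stirling's formula, a binomial variable with at least $2i$ trials equals $i$ with probability at most $i^{-1/2}$, whatever the success probability. Hence, for $1\le i,j\le\ell/6$,
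\begin{gather}
\E T_i\le 3i/\ell+9/\ell\le12i/\ell,\label{mean}\\
\big|\P(T_i<T(y_j))-\P(T_{i+1}<T(y_j))\big|\le i^{-1/2}+9/\ell.\label{step}
\end{gather}

Either all of $y_1,\dots,y_{j-1}$ or all of $y_{j+1},\dots,y_\ell$ are earlier than $y_j$. So at least $j$ of the $n-1$ uniform times are at most $T(y_j)$, and Markov's inequality gives $\P(T(y_j)\le j/(10n))\le1/10$. Together with \eqref{mean}, this yields
\[
\P(T(y_j)<T_i)\le\frac1{10}+\frac{120\,i}{\alpha j},
\]
which is less than $1/2$ if $i\le\eps j$, where $\eps=\alpha/400$. The same holds with the two paths interchanged.

Let $i_1=\lfloor\ell/6\rfloor$, $j=\lfloor\eps i_1\rfloor$ and $i_0=\lfloor\eps j\rfloor$. Then $\P(T_i<T(y_j))$ is greater than $1/2$ for $i=i_0$ and less than $1/2$ for $i=i_1$. By \eqref{step}, it is within $i_0^{-1/2}+9/\ell\le C/\sqrt n$ of $1/2$ for some intermediate $i$.
\end{proof}

\begin{example}
Let $\calG$ be the path $a\lra r\lra v\lra w$ with source $r$. The floodings are $(r,a,v,w)$, $(r,v,a,w)$ and $(r,v,w,a)$, so $\delta=1/3$. Thus Theorem \ref{third} is sharp, and the best constant in Theorem \ref{main} (ii) lies between $1/8$ and $1/3$.
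\end{example}

\begin{example}\label{ex:routes}
Join each of $a_1,\dots,a_K$ to the source $r$ and to the first vertex of a path $c_1,\dots,c_k$, where $k\ge2$. For $1\le j\le K$, there are $K!\binom{k-1+K-j}{K-j}$ floodings in which exactly $j$ of the $a_i$ are earlier than $c_1$.

If $K=2$ then $\tau(a_1)$ equals $2$ with probability $1/2$, and it takes each of the values $3,\dots,k+3$ with probability $1/(2k+2)$. This distribution is not log-concave. By contrast, the position of an element in a random linear extension of a poset always has a log-concave distribution \cite{Sta}.

If $K$ is fixed and $k\to\infty$ then the term $j=1$ dominates, so $\P(\tau(c_1)<\tau(a_i))\to1-1/K$ for each $i$. Hence a vertex other than the source can be earlier than each given neighbor with probability close to $1$. This is why the set $\calV_0\setminus\{r\}$ had to be carried through the proof of Theorem \ref{main}.
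\end{example}

\begin{example}
Theorem \ref{main} covers several other families of orderings.

(i) A shelling of a connected graph is an ordering of its edges in which all initial segments are connected. Shellings are the floodings of the line graph. So, if there are at least two edges, some two of them appear in each order in at least $1/8$ of all shellings.

(ii) Fix a non-empty set $S\subset\calV$. Labelings of $\calG$ whose local maxima all lie in $S$ correspond to floodings from a new source joined to every vertex of $S$. So the bound $1/8$ holds for these labelings whenever there is more than one.

(iii) The orderings of $\calV$ by distance from $r$ that can be produced by positive edge lengths are exactly the floodings with source $r$; see \cite{Ber}. So, if there is more than one, some single comparison of two distances rules out at least $1/8$ of them, whatever its outcome.
\end{example}

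\end{document}
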